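\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem*{introA}{Theorem \ref{rosy}}
\newtheorem*{introB}{Theorem \ref{main}}
\newtheorem*{introC}{Theorem \ref{random}}
\newtheorem*{introD}{Theorem \ref{sfc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}
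\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Nind{}}\nolimits}
\newcommand{\aind}{\ind^{\mathrm a}}
\newcommand{\kind}{\ind^{\mathrm K}}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathcal K}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\lev}{lev}

\title{Rosy $\NSOP_1$ Theories Need Not Be Simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a rosy $\NSOP_1$ theory which is not simple, answering a question of Kim and of d'Elb\'ee. The theory has quantifier elimination, weak elimination of imaginaries and disintegrated algebraic closure, and every set is an extension base.

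The example comes from a general procedure that turns a convex amalgamation class of real-valued structures into a rosy first-order theory. Applied to randomisations, the procedure attaches to every countable theory a rosy theory which lies at the same level of the $\SOP_n$ hierarchy and inherits its patterns of consistency and bounded inconsistency. We also answer a question of Adler by showing that every independence relation in his sense has strong finite character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper settles two questions on abstract independence relations. The main one asks whether a theory that is both rosy and $\NSOP_1$ has to be simple. We show that it does not. The other asks whether Adler's axioms for independence imply strong finite character. We show that they do.

The first question has its origin in the theorem of Kim and Pillay \cite{KP}, which characterises simple theories by the presence of an independence relation with a certain list of properties. Two of these, base monotonicity and the independence theorem, have since been studied separately. Giving up the independence theorem leads to the rosy theories of Onshuus and Ealy \cite{Ons,EO}. Adler \cite{Adl1} showed that $T$ is rosy exactly when $T^\eq$ carries a strict relation satisfying the remaining axioms, and that \th-independence is then the weakest one. Giving up base monotonicity leads to the $\NSOP_1$ theories of D\v zamonja and Shelah \cite{DS}, where the canonical relation is Kim-independence \cite{CR,KR}. The framework of \cite{MG2} treats relations of both kinds and relates them through versions of Kim's lemma.

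One would like to know whether the two halves of simplicity add up to the whole. Kim \cite[Question 6.2]{Kim} and d'Elb\'ee \cite[\S3.4]{dE} asked, independently, whether there is a rosy $\NSOP_1$ theory that is not simple. The evidence so far suggested that there is none. Standard non-simple $\NSOP_1$ theories, such as the theory $T^*_{\mathrm{feq}}$ of parametrised equivalence relations and the theories of $\omega$-free PAC fields, are not rosy. Moreover, Miguel-G\'omez \cite{MG1} proved that a rosy $\NSOP_1$ theory $T$ is simple whenever $T^\eq$ has stable Kim-forking over models. This is the closest earlier result. The stable forking conjecture has since been refuted by Freitag and Mutchnik \cite{FM}, but their example is supersimple and leaves the question open.

Our example is modelled on $T^*_{\mathrm{feq}}$. In that theory each parameter $z$ carries an equivalence relation, and rosiness fails because of the imaginaries that name the classes. We let $z$ carry instead a map $x\mapsto v_z(x)$ into the unit sphere of a Hilbert space. This still produces $\TP_2$, but the vectors $v_z(x)$ are hyperimaginaries, which \th-independence does not see. Most of the work goes into coding the inner products in a first-order language, with quantifier elimination and without losing the independence theorem.

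Several ingredients have precedents. Casanovas and Wagner \cite{CW} coded a metric by discrete relations to obtain non-eliminable hyperimaginaries without the strict order property. The use of connected type spaces to exclude discrete quotients appears, for continuous theories, in Hanson's work \cite[\S1]{Han}. Our use of strictly feasible points is the idea behind Slater's condition in convex optimisation.

Our method has one limitation that should be stated. It needs elements with infinitely many independent coordinates, so the theories it produces are never superrosy. We do not know whether every superrosy $\NSOP_1$ theory is simple.

We now describe the contents. In \S\ref{sec:ind} we collect the facts on independence that we use. In \S\ref{sec:convex} we introduce \emph{convex classes} of real-valued structures, and in \S\ref{sec:disc} we attach to each such class $\K$ a complete first-order theory $T_\K$ with quantifier elimination. The imaginaries of $T_\K$ are determined in \S\ref{sec:imag}, which gives:

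\begin{introA}
For every convex class $\K$, the theory $T_\K$ is rosy, and \th-independence in $T_\K^\eq$ is algebraic independence.
\end{introA}

In \S\ref{sec:kim} we compute Kim-independence for the class of parametrised Hilbert spaces and obtain the main result:

\begin{introB}
There is a complete countable theory which is rosy and $\NSOP_1$ and has $\TP_2$, so is not simple. It has weak elimination of imaginaries and disintegrated algebraic closure, and every type over a set $C$ has a global $C$-invariant extension.
\end{introB}

In \S\ref{sec:random} we show that such examples can be built from any $\NSOP_1$ theory with $\TP_2$. More generally:

\begin{introC}[abridged]
For every complete countable theory $T_0$ there is a rosy theory $T$ such that, for each $n\geq3$, $T$ is $\NSOP_n$ iff $T_0$ is, and every pattern of consistency and bounded inconsistency that occurs in $T_0$ occurs in $T$.
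\end{introC}

Finally, \S\ref{sec:sfc} depends only on \S\ref{sec:ind}. It answers \cite[Question 1.1]{Adl2}, which is recorded as open in \cite[\S7]{MG2}:

\begin{introD}
Every Adler independence relation has strong finite character.
\end{introD}

\subsection*{Keywords}
Independence relations; rosy theories; $\NSOP_1$; Kim-independence; hyperimaginaries

\section{Independence relations}\label{sec:ind}

Let $T$ be a complete theory with monster model $\M$. Subsets of $\M$ are small.

\begin{definition}
An \textbf{Adler independence relation} is an $\operatorname{Aut}(\M)$-invariant ternary relation $\ind$ on subsets of $\M$ with the following properties.
\begin{enumerate}[(i)]
\item \textit{Monotonicity}: $A\ind_CB$ implies $A'\ind_CB'$ for $A'\subseteq A$ and $B'\subseteq B$.
\item \textit{Base monotonicity}: for $D\subseteq C\subseteq B$, $A\ind_DB$ implies $A\ind_CB$.
\item \textit{Transitivity}: for $D\subseteq C\subseteq B$, $B\ind_CA$ and $C\ind_DA$ imply $B\ind_DA$.
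\item \textit{Normality}: $A\ind_CB$ implies $AC\ind_CB$.
\item \textit{Extension}: if $A\ind_CB$ and $B'\supseteq B$, then $A'\ind_CB'$ for some $A'\equiv_{BC}A$.
\item \textit{Finite character}: if $A_0\ind_CB$ for all finite $A_0\subseteq A$, then $A\ind_CB$.
\item \textit{Local character}: for each $A$ there is a cardinal $\kappa(A)$ such that every $B$ has a subset $C$ with $|C|<\kappa(A)$ and $A\ind_CB$.
\end{enumerate}
It is \textbf{strict} if $a\ind_Ca$ implies $a\in\acl(C)$.
\end{definition}

We write $A\aind_CB$ for algebraic independence, $\acl(AC)\cap\acl(BC)=\acl(C)$.

\begin{fact}[\cite{Adl1}]\label{adler}\leavevmode
\begin{enumerate}[(i)]
\item An Adler independence relation is symmetric and has \emph{full existence}: for all $A,B,C$ there is $A'\equiv_CA$ with $A'\ind_CB$.
\item In any theory, $\aind$ is strict, has full existence, and has all the properties above except possibly base monotonicity.
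\item $T$ is rosy iff $T^\eq$ has a strict Adler independence relation. In that case \th-independence is the weakest such relation. It implies $\aind$.
\end{enumerate}
\end{fact}

\begin{definition}
An invariant relation $\ind$ has \textbf{strong finite character} if, whenever $A\nind_CB$, there are finite tuples $a$ from $A$ and $b$ from $B$ and a formula in $\tp(a/Cb)$ all of whose realisations $a'$ satisfy $a'\nind_Cb$.

It satisfies the \textbf{independence theorem} if, whenever $M\models T$, $a\equiv_Ma'$, $a\ind_Mb$, $a'\ind_Md$ and $b\ind_Md$, there is $a''$ with $a''\equiv_{Mb}a$, $a''\equiv_{Md}a'$ and $a''\ind_Mbd$.
\end{definition}

We write $\kind$ for Kim-independence over models. If the instances of a formula in $\tp(a/Mb)$ along a Morley sequence of a global $M$-invariant extension of $\tp(b/M)$ are inconsistent, then $a$ is not Kim-independent from $b$ over $M$. Apart from this we need only the following criterion.

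\begin{fact}[{\cite[Proposition 5.8]{CR}, \cite[Theorem 9.1]{KR}}]\label{criterion}
Suppose that an invariant relation $\ind$ over models has strong finite character, monotonicity and symmetry, satisfies the independence theorem, and satisfies $a\ind_MM$ for all $a$ and $M$. Then $T$ is $\NSOP_1$, and $a\ind_Mb$ implies $a\kind_Mb$.
\end{fact}

Recall that $T$ has $\TP_2$ if there is an array $(\phi(x,b_{ij}))_{i,j<\omega}$ whose rows are $2$-inconsistent and such that $\{\phi(x,b_{i\eta(i)}):i<\omega\}$ is consistent for all $\eta\in\omega^\omega$. Such a theory is not simple. For $n\geq3$, $T$ has $\SOP_n$ if there are a formula $\psi(x,y)$ and a sequence $(a_i)_{i<\omega}$ with $\models\psi(a_i,a_j)$ for $i<j$, such that $\bigwedge_{i\in\mathbb Z/n}\psi(x_i,x_{i+1})$ is inconsistent.

\section{Convex classes}\label{sec:convex}

Fix a finite or countable list of symbols $R_0,R_1,\dots$ with arities $n_j\geq1$. A \textbf{real structure} $u$ on a set $X$ consists of functions $R_j^u\colon X^{n_j}\to[-1,1]$. For real structures $u,v$ on $X$, put
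\[
\|u-v\|=\sup_j\ 2^{-j}\sup_{\bar x}|R_j^u(\bar x)-R_j^v(\bar x)|.
\]
This distance is at most $2$. For finite $X$ it induces the topology of pointwise convergence.

A map $\alpha\colon Y\to X$ pulls $u$ back to a real structure $\alpha^*u$ on $Y$. We write $u|Y$ if $\alpha$ is an inclusion, and $u(\bar b)$ if $\alpha$ is a tuple $\bar b\colon[k]\to X$, where $[k]=\{1,\dots,k\}$. Pullbacks are affine and do not increase distances. Pullbacks along surjections preserve distances.

\begin{definition}
A \textbf{convex class} $\K$ assigns to each finite set $X$ a non-empty closed convex set $\K(X)$ of real structures on $X$, subject to the following conditions.
\begin{enumerate}
\item[(K1)] If $u\in\K(X)$ and $\alpha\colon Y\to X$ is any map, then $\alpha^*u\in\K(Y)$.
\item[(K2)] If $u_1\in\K(X_1)$ and $u_2\in\K(X_2)$ agree on $X_1\cap X_2$, then they have a common extension in $\K(X_1\cup X_2)$.
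\item[(K3)] For all $X$, $y\notin X$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $v\in\K(X\cup\{y\})$, $u\in\K(X)$ and $\|u-v|X\|\leq\delta$, then $u$ extends to some $v'\in\K(X\cup\{y\})$ with $\|v'-v\|\leq\varepsilon$.
\end{enumerate}
\end{definition}

For infinite $X$, let $\K(X)$ consist of the real structures whose finite restrictions all belong to $\K$. This set is convex, and it is compact in the topology of pointwise convergence. Condition (K1) clearly holds for arbitrary sets, and so does (K2), by compactness.

\begin{example}\label{hilbert}
Take one ternary symbol $R$. Let $\mathcal H(X)$ consist of the real structures such that, for each $z\in X$, the matrix $(R(z,x,y))_{x,y\in X}$ is symmetric and positive semidefinite with unit diagonal. Equivalently, for each $z$ there are unit vectors $v_z(x)$, for $x\in X$, in a real Hilbert space such that
\[
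R(z,x,y)=v_z(x)\cdot v_z(y).
\]
We write $H_z(A)$ for the closed span of $\{v_z(x):x\in A\}$.

Given members of $\mathcal H(A)$ and $\mathcal H(B)$ that agree on $C=A\cap B$, we define their \textbf{free amalgam} as follows. For $z\in C$, place the vectors in the orthogonal sum
\[
H_z(C)\oplus\bigl(H_z(A)\ominus H_z(C)\bigr)\oplus\bigl(H_z(B)\ominus H_z(C)\bigr).
\]
For $z\in A\setminus C$, keep the vectors $v_z(x)$ with $x\in A$, and let those with $x\in B\setminus C$ be orthonormal and orthogonal to $H_z(A)$. Treat $z\in B\setminus C$ symmetrically.
\end{example}

\begin{lemma}
$\mathcal H$ is a convex class.
\end{lemma}

\begin{proof}
Each $\mathcal H(X)$ is non-empty, closed and convex, (K1) is clear, and the free amalgam gives (K2). For (K3), let $v$ and $u$ be given, and define $v'$ separately for each $z\in X\cup\{y\}$. For $z=y$, keep the matrix of $v$.

For $z\in X$, let $G$ and $G'$ be the matrices of $v|X$ and $u$ at $z$. The matrix of $v$ at $z$ is realised in $\mathbb R^X\oplus\mathbb R$ by the vectors $G^{1/2}e_x$, for $x\in X$, together with some unit vector $w$ for $y$. For $v'$ use the vectors $G'^{1/2}e_x$ and the same $w$. Then $v'$ extends $u$. The square root is uniformly continuous on the compact set of matrices concerned, so $\|v'-v\|\leq\varepsilon$ when $\delta$ is small enough.
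\end{proof}

\section{Discretisation}\label{sec:disc}

Fix a convex class $\K$. We code a member of $\K$ by giving each $k$-tuple a label, taken from a finite set, which describes it with an error of about $2^{-k}$. Labels are otherwise arbitrary, so they do not obstruct amalgamation.

This alone would not give quantifier elimination. The existence of an element with prescribed labels is a closed condition on the parameters, and we need it to be open. We therefore allow an element a little more error on tuples made of itself and elements at which it points. In return, the labels of those elements must guarantee that the relaxed inequalities have a strict solution.

\subsection{Admissible structures}

For each $k\geq1$ fix a finite ordered set $D_k\subseteq\K([k])$ such that every member of $\K([k])$ is within $2^{-k}$ of a member of $D_k$. Fix also an increasing function $h$ on the positive integers, with $h(n)\geq n$, such that
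\begin{equation}\label{modulus}
\delta=4\cdot2^{-h(n)}\text{ witnesses (K3) for }\varepsilon=4^{-n}\text{ whenever }|X|\leq n.
\end{equation}
The language $\mathcal L$ has unary function symbols $f_n$ and unary predicates $P_n$ for $n\geq1$, and a $k$-ary relation symbol $Q_d$ for each $k\geq1$ and $d\in D_k$. We allow the empty structure. We write $\gen X$ for the substructure generated by $X$. Since the functions are unary, $\gen{X\cup Y}=\gen X\cup\gen Y$.

\begin{definition}
In an $\mathcal L$-structure, $y$ \textbf{points at} $x$ if $x\neq y$ and $f_n(y)=x$ for some $n$. A \textbf{labelled set} is an $\mathcal L$-structure in which pointing has no directed cycles and each $k$-tuple $\bar b$ satisfies $Q_d$ for exactly one $d\in D_k$. This $d$ is the \textbf{label} $\ell(\bar b)$.

In a labelled set, put $C_n(y)=\{f_1(y),\dots,f_n(y)\}\setminus\{y\}$. We say that $y$ \textbf{covers} $\bar b$ \textbf{at level} $n$ if $P_n(y)$ holds, $|\bar b|<n$, $y$ is an entry of $\bar b$, and all entries of $\bar b$ lie in $C_n(y)\cup\{y\}$. Let $\lev(\bar b)$ be the least level at which some element covers $\bar b$, or $\infty$ if there is none. The \textbf{tolerance} of $\bar b$ is
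\[
t(\bar b)=2^{-|\bar b|}+2^{-\lev(\bar b)},\qquad\text{where }2^{-\infty}=0.
\]
\end{definition}

Thus $2^{-|\bar b|}\leq t(\bar b)\leq2\cdot2^{-|\bar b|}$. The tolerance of $\bar b$ depends only on which predicates $P_n$ its entries satisfy and on which equations $f_n(x)=x'$ hold between distinct entries. For finite $n$, the condition $\lev(\bar x)=n$ is quantifier-free definable.

\begin{definition}
A labelled set $A$ is \textbf{admissible} if it satisfies the following.
\begin{enumerate}
\item[(A1)] There is $r\in\K(A)$ with $\|r(\bar b)-\ell(\bar b)\|\leq t(\bar b)$ for every non-empty finite tuple $\bar b$.
\item[(A2)] Suppose that $P_n(y)$ holds, that $Z\subseteq C_n(y)$, and that $u\in\K(Z)$ satisfies
\[
\|u(\bar c)-\ell(\bar c)\|\leq2\cdot2^{-h(n)}\quad\text{for all }\bar c\in Z^{h(n)}.
\]
Then $u$ extends to some $v\in\K(Z\cup\{y\})$ such that $\|v(\bar b)-\ell(\bar b)\|<t(\bar b)$ for all tuples $\bar b$ from $Z\cup\{y\}$ that contain $y$ and have length less than $n$.
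\end{enumerate}
\end{definition}

\begin{remark}\label{basic}\leavevmode
\begin{enumerate}[(i)]
\item Pad a tuple $\bar a$ to length $k$ by repeating an entry. By (A1), the label of the padded tuple determines $r(\bar a)$ up to $2\cdot2^{-k}$. Hence $r$ is unique, and we denote it by $r_A$. For the same reason, $r_A(\bar a)$ is a continuous function of the quantifier-free type of $\bar a$.
\item Every $r\in\K(X)$ is the real structure of an admissible structure on $X$. Let each $f_n$ be the identity and each $P_n$ be empty. Give a $k$-tuple $\bar b$ its \textbf{default label}, the first member of $D_k$ within $2^{-k}$ of $r(\bar b)$. We call the result the \textbf{plain} structure on $(X,r)$.
\item Let $A$ be admissible and let $X\subseteq A$ be any subset. The \textbf{pruning} of $A$ to $X$ is obtained by restricting the relations and redefining $f_n(y)=y$ whenever $f_n(y)\notin X$. This replaces $C_n(y)$ by $C_n(y)\cap X$ and changes no tolerances. Since (A2) refers to all subsets $Z$ of $C_n(y)$, the pruning is admissible, with real structure $r_A|X$.
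\end{enumerate}
\end{remark}

\begin{lemma}\label{universal}
The admissible structures are the models of a universal theory.
\end{lemma}

\begin{proof}
The class is closed under isomorphisms and, by Remark \ref{basic}(iii), under substructures. It remains to consider ultraproducts. Being a labelled set is first-order. For fixed $n$, the truth of (A2) at $y$ depends only on the following data about $y,f_1(y),\dots,f_n(y)$: the equalities among them, the labels of their tuples of length at most $h(n)$, and the conditions $P_i(x)$ and $f_i(x)=x'$ on them for $i\leq n$. These are finitely many atomic formulas in $y$, so (A2) is first-order.

For (A1), take the pointwise ultralimit of the real structures of the factors. It belongs to $\K$ because the sets $\K([k])$ are closed. The label and the tolerance of a tuple in the ultraproduct are the ultralimits of those of its representatives, so the inequalities persist.
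\end{proof}

\begin{lemma}[Gluing]\label{gluing}
Let $(A_i)_{i\in I}$ be admissible structures such that each $A_i\cap A_j$ is a common substructure of $A_i$ and $A_j$. Let $r\in\K(\bigcup_iA_i)$ extend every $r_{A_i}$. Give each tuple that lies in no $A_i$ its default label. Then $\bigcup_iA_i$ is an admissible structure with real structure $r$.
\end{lemma}

\begin{proof}
Each $A_i$ is closed under the functions. So a directed cycle would lie in one $A_i$, and (A2) at $y\in A_i$ is a statement about $A_i$. A tuple from $A_i$ keeps its label and its tolerance. Any other tuple $\bar b$ satisfies $\|r(\bar b)-\ell(\bar b)\|\leq2^{-|\bar b|}\leq t(\bar b)$.
\end{proof}

By (K2), it follows that admissible structures have disjoint amalgamation.

\subsection{Quantifier elimination}

\begin{definition}
Let $A$ and $B$ be admissible and let $X\subseteq B$ be finite. An injection $g\colon X\to A$ is a \textbf{$k$-map} if it preserves the labels of tuples of length at most $k$ and, for all $n\leq k$, it preserves $P_n$ and $\neg P_n$ and satisfies $f_n(g(x))=g(f_n(x))$ whenever $x,f_n(x)\in X$.
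\end{definition}

The next lemma is the central step of the construction.

\begin{lemma}\label{onepoint}
Let $B$ be admissible, let $X\subseteq B$ be finite, and let $y\in B\setminus X$ be such that no element of $X$ points at $y$. For every $k\geq1$ there is $k'\geq k$ such that every $k'$-map from $X$ to an admissible structure $A$ extends to a $k$-map from $X\cup\{y\}$ to an admissible extension of $A$.
\end{lemma}

\begin{proof}
Let $B_0$ be the pruning of $B$ to $X\cup\{y\}$. The symbols $r$, $\ell$, $t$, $\lev$ and $C_n$ refer to $B_0$. Call a tuple from $X\cup\{y\}$ \emph{new} if it contains $y$. Since nothing points at $y$, a new tuple can be covered only by $y$.

Choose $m\geq k$ such that every tuple of length at most $k$ from $B_0$ has level at most $m$ or level $\infty$. Let $S$ be the finite set of new tuples of level at most $m$.

\smallskip
\emph{Step 1: a strict solution.} We find $w\in\K(X\cup\{y\})$ and $\gamma>0$ such that
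\[
w|X=r|X\qquad\text{and}\qquad\|w(\bar b)-\ell(\bar b)\|\leq t(\bar b)-\gamma\quad\text{for all }\bar b\in S.
\]
If $P_n(y)$ fails for all $n\leq m$, then $S$ is empty, and we take $w=r$ and $\gamma=1$. Otherwise let $n\leq m$ be greatest such that $P_n(y)$ holds. Then $S$ consists exactly of the new tuples from $C_n(y)\cup\{y\}$ of length less than $n$. By (A1), we may apply (A2) to $Z=C_n(y)$ and $u=r|Z$. Amalgamating the resulting structure with $r|X$ by (K2) gives $w$, and $\gamma$ exists because $S$ is finite.

\smallskip
\emph{Step 2: a nearby strict solution.} Choose $N>m+|X|$ with $2^{-N}<\gamma/4$. Note that $N\geq2$. Put
\[
\theta=2^{-N}/4,\qquad v=(1-\theta)r+\theta w\in\K(X\cup\{y\}).
\]
Then $v|X=r|X$ and $\|v-r\|\leq2^{-N-1}$. For each new tuple $\bar b$ of length less than $N$, define
\[
t'(\bar b)=\begin{cases}t(\bar b)&\text{if }\bar b\in S,\\ 2^{-|\bar b|}+2^{-N}&\text{otherwise.}\end{cases}
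\]
Put $\ell'(\bar b)=\ell(\bar b)$ if $\bar b\in S$ or $|\bar b|\leq k$. Otherwise let $\ell'(\bar b)\in D_{|\bar b|}$ be within $2^{-|\bar b|}$ of $v(\bar b)$. We check that all these tuples satisfy
\begin{equation}\label{margin}
\|v(\bar b)-\ell'(\bar b)\|<t'(\bar b)-4^{-N}.
\end{equation}
If $\bar b\in S$, the left-hand side is at most $t(\bar b)-\theta\gamma$ by convexity, and $\theta\gamma>4^{-N}$. If $\bar b\notin S$ and $|\bar b|\leq k$, then $\lev(\bar b)=\infty$ by the choice of $m$. So the left-hand side is at most $2^{-|\bar b|}+2^{-N-1}=t'(\bar b)-2^{-N-1}$, and $2^{-N-1}>4^{-N}$. In the remaining case it is at most $t'(\bar b)-2^{-N}$.

\begin{claim}
Let $Z\subseteq X$, and let $u\in\K(Z)$ satisfy $\|u(\bar c)-\ell(\bar c)\|\leq2\cdot2^{-h(N)}$ for all $\bar c\in Z^{h(N)}$. Then $u$ extends to some $v'\in\K(Z\cup\{y\})$ with $\|v'(\bar b)-\ell'(\bar b)\|<t'(\bar b)$ for all new tuples $\bar b$ from $Z\cup\{y\}$ of length less than $N$.
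\end{claim}

\begin{proof}[Proof of Claim]
We have $|Z|\leq N\leq h(N)$. If $Z\neq\varnothing$, let $\bar c\in Z^{h(N)}$ list all of $Z$. By (A1) in $B_0$,
\[
\|u-v|Z\|=\|u(\bar c)-r(\bar c)\|\leq4\cdot2^{-h(N)}.
\]
If $Z=\varnothing$, this bound is trivial. By \eqref{modulus}, $u$ has an extension $v'$ within $4^{-N}$ of $v|(Z\cup\{y\})$. Now apply \eqref{margin}.
\end{proof}

\emph{Step 3: the extension.} Put $k'=h(N)$, and let $g\colon X\to A$ be a $k'$-map. We identify the set $X$ with $g(X)$ and assume $y\notin A$. Tuples from $X$ of length at most $h(N)$ then have the same labels in $A$ and in $B_0$. Define the functions and predicates at $y$ in $A'=A\cup\{y\}$ as follows.
\begin{itemize}
\item For $n\leq m$, the value $f_n(y)$ and the truth of $P_n(y)$ are as in $B_0$.
\item The values $f_{m+1}(y),\dots,f_{m+|X|}(y)$ list $X$, and $f_n(y)=y$ for larger $n$.
\item For $n>m$, $P_n(y)$ holds iff $n=N$.
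\end{itemize}
Nothing points at $y$, so there are no cycles. Tuples from $A$ keep their tolerances. A tuple in $S$ keeps its level, and any other new tuple of length less than $N$ has level $N$ in $A'$. Hence every new tuple $\bar b$ of length less than $N$ has tolerance $t'(\bar b)$ in $A'$.

By (A1) in $A$, the Claim applies to $Z=X$ and $u=r_A|X$. Amalgamate the resulting $v'$ with $r_A$ to obtain $r'\in\K(A')$. Give each new tuple $\bar b$ of length less than $N$ the label $\ell'(\bar b)$. Give every other tuple containing $y$ its default label with respect to $r'$. Then $r'$ witnesses (A1) for $A'$.

Condition (A2) holds at elements of $A$ because it holds in $A$. At $y$ and level $N$ it is the Claim. At $y$ and a level $n\leq m$ it involves only the set $C_n(y)$, the labels of $h(n)$-tuples from $X$, and the labels and tolerances of tuples in $S$. All of these are as in $B_0$, where (A2) holds. So $A'$ is admissible.

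Finally, new tuples of length at most $k$ have kept their labels, $m\geq k$, and no element of $X$ points at $y$ in $B$. Hence the extension of $g$ by $y\mapsto y$ is a $k$-map.
\end{proof}

\begin{theorem}\label{qe}
There is a complete $\mathcal L$-theory $T_\K$ with quantifier elimination such that the admissible structures are exactly the substructures of its models.
\end{theorem}

\begin{proof}
Let $\phi(\bar x,y)$ be quantifier-free. Consider the Stone space of quantifier-free types in $\bar x$ that are realised in admissible structures. Let $W$ be the set of types of those tuples $\bar a$, in admissible structures $B$, for which $B\models\exists y\,\phi(\bar a,y)$. By Lemma \ref{universal} and compactness, $W$ is closed. We show that it is open.

Suppose $B\models\phi(\bar a,b)$. Let $Y$ consist of $b$, the entries of $\bar a$, and the values at $(\bar a,b)$ of all subterms of $\phi$. Let $k\geq1$ bound the indices of the symbols $f_n,P_n$ and the arities of the symbols $Q_d$ in $\phi$. Then every $k$-map on $Y$ preserves the truth of $\phi(\bar a,b)$.

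Put $X_0=Y\cap\gen{\bar a}$. Since $\gen{\bar a}$ is a substructure and pointing is acyclic, we can list $Y\setminus X_0$ as $y_1,\dots,y_s$ so that no element of $X_0\cup\{y_1,\dots,y_{i-1}\}$ points at $y_i$. Apply Lemma \ref{onepoint} to $y_s,\dots,y_1$ in turn. This gives $k_0$ such that every $k_0$-map from $X_0$ to an admissible structure extends to a $k$-map from $Y$ to an admissible extension.

Every element of $X_0$ is the value of a term at $\bar a$. So there is a quantifier-free formula, true of $\bar a$, such that for each of its realisations $\bar a'$ there is a $k_0$-map on $X_0$ sending $\bar a$ to $\bar a'$. This formula defines a neighbourhood of the type of $\bar a$ inside $W$.

Thus $W$ is defined by a quantifier-free formula $\psi_\phi(\bar x)$, which is $\top$ or $\bot$ if $\bar x$ is empty. Let $T_\K$ consist of the theory in Lemma \ref{universal} and all sentences $\forall\bar x\,(\psi_\phi(\bar x)\to\exists y\,\phi(\bar x,y))$. If $A$ is admissible and $A\models\psi_\phi(\bar a)$, then some admissible extension of $\gen{\bar a}$ contains a solution of $\phi(\bar a,y)$. By amalgamation, so does some admissible extension of $A$. A chain argument now embeds every admissible structure in a model of $T_\K$.

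In any model of $T_\K$, the formula $\exists y\,\phi$ is equivalent to $\psi_\phi$. So $T_\K$ has quantifier elimination, and it is complete because $\mathcal L$ has no constants.
\end{proof}

\begin{remark}\label{monster}
Let $\M$ be a monster model of $T_\K$, and write $r=r_\M$. We use the following consequences freely.
\begin{enumerate}[(i)]
\item Every small admissible extension of a substructure $C\subseteq\M$ embeds in $\M$ over $C$.
\item By (i) and disjoint amalgamation, $\acl(X)=\dcl(X)=\gen X$ for $X\subseteq\M$. In particular, algebraic closure is disintegrated: $\acl(X)=\bigcup_{x\in X}\acl(x)$.
\item By Remark \ref{basic}(i), $R_j^r(\bar a)$ is a continuous function of $\tp(\bar a)$. So for each $\varepsilon>0$ there is a formula that follows from $R_j^r(\bar x)=1$ and implies $R_j^r(\bar x)>1-\varepsilon$.
\end{enumerate}
\end{remark}

\section{Imaginaries}\label{sec:imag}

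We now use convexity a second time, to show that the real structure contributes no imaginaries.

\begin{proposition}\label{wei}
$T_\K$ has weak elimination of imaginaries.
\end{proposition}

\begin{proof}
Let $e=F(a)$, where $F$ is a $\varnothing$-definable function and $a$ is a finite real tuple. Put $A=\gen a$ and $C=\acl^\eq(e)\cap\M$, so that $C$ is a substructure of $A$. We must show that $e\in\dcl^\eq(C)$.

Call a pair $(a_1,a_2)$ of realisations of $\tp(a/C)$ \emph{disjoint} if $\gen{a_1}\cap\gen{a_2}=C$. This says that $\tau(a_1)\neq\tau'(a_2)$ for all terms $\tau,\tau'$ with $\tau(a),\tau'(a)\notin C$. So the set $\Omega$ of types over $C$ of disjoint pairs is compact. Let $\Omega_0\subseteq\Omega$ be the clopen set defined by $F(x_1)=F(x_2)$. By full existence for $\aind$ in $T_\K^\eq$, there is $a'\equiv_{\acl^\eq(e)}a$ with $\acl^\eq(a)\cap\acl^\eq(a')=\acl^\eq(e)$. Hence $\Omega_0\neq\varnothing$.

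Let $A_1,\dots,A_4$ be copies of $A$ over $C$, any two of which meet in $C$. Let $\Sigma$ be the set of members of $\K(A_1\cup A_2)$ that extend both $r_{A_1}$ and $r_{A_2}$. It is compact, Hausdorff and convex, and therefore connected. For a disjoint pair, evaluation of terms identifies the set $\gen{a_1a_2}$ with $A_1\cup A_2$. Taking real structures thus gives a map $\rho\colon\Omega\to\Sigma$. It is continuous by Remark \ref{monster}(iii) and surjective by Lemma \ref{gluing}.

\begin{claim}
If $p\in\Omega_0$, $q\in\Omega$ and $\rho(p)=\rho(q)$, then $q\in\Omega_0$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\pi\colon A_1\cup\dots\cup A_4\to A_1\cup A_2$ be the identity on $A_1\cup A_2$, and let it send $A_3$ to $A_1$ and $A_4$ to $A_2$ by the natural bijections. By (K1), $\pi^*\rho(p)$ belongs to $\K$. Put the admissible structure described by $p$ on each of
\[
A_1\cup A_2,\qquad A_3\cup A_2,\qquad A_3\cup A_4,
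\]
and the one described by $q$ on $A_1\cup A_4$. In each case the copy with odd index corresponds to $x_1$. These four structures agree on their intersections, and $\pi^*\rho(p)$ extends all their real structures. Glue them and embed the result in $\M$ over $C$. The four copies $a_1,\dots,a_4$ of $a$ satisfy $F(a_1)=F(a_2)=F(a_3)=F(a_4)$, and $(a_1,a_4)$ realises $q$.
\end{proof}

By the Claim, $\rho(\Omega_0)$ and $\rho(\Omega\setminus\Omega_0)$ are disjoint. They are closed and cover $\Sigma$, so connectedness gives $\Omega_0=\Omega$. Given any $a'\equiv_Ca$, disjoint amalgamation provides $a''\equiv_Ca$ such that $(a,a'')$ and $(a',a'')$ are both disjoint. Then $F(a')=F(a'')=e$. Hence $e\in\dcl^\eq(C)$.
\end{proof}

\begin{theorem}\label{rosy}
For every convex class $\K$, the theory $T_\K$ is rosy, and \th-independence in $T_\K^\eq$ is algebraic independence.
\end{theorem}

\begin{proof}
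For $X\subseteq\M^\eq$ put $\widehat X=\acl^\eq(X)\cap\M$. Proposition \ref{wei} gives $\acl^\eq(X)=\dcl^\eq(\widehat X)$. With Remark \ref{monster}(ii), it follows that $\widehat{X\cup Y}=\widehat X\cup\widehat Y$. Therefore, in $T_\K^\eq$,
\[
X\aind_ZY\iff\widehat X\cap\widehat Y\subseteq\widehat Z.
\]
The right-hand side is preserved when $Z$ grows, so $\aind$ has base monotonicity. By Fact \ref{adler}(ii) it is a strict Adler independence relation on $T_\K^\eq$, and Fact \ref{adler}(iii) gives both assertions.
\end{proof}

\begin{remark}
There are admissible structures in which all $P_n$ are empty and some element $y$ points at infinitely many elements, each of which points at nothing. The type of $y$ over these elements \th-forks over every finite subset. So $T_\K$ is not superrosy.
\end{remark}

\section{Kim-independence}\label{sec:kim}

In this section $T=T_{\mathcal H}$, where $\mathcal H$ is the class of Example \ref{hilbert}. For each $z\in\M$ we have unit vectors $v_z(x)$, for $x\in\M$, and $v_z(x)\cdot v_z(y)$ is a continuous function of $\tp(zxy)$.

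\begin{lemma}\label{invariant}
Let $C\subseteq\M$ be a substructure and let $a$ be a tuple. Then $\tp(a/C)$ has a global $C$-invariant extension $q$ with the following property. If $B\supseteq C$ is a substructure and $a'\models q|B$, then $\gen{a'C}\cap B=C$, and the real structure on $\gen{a'C}\cup B$ is the free amalgam.
\end{lemma}

\begin{proof}
Let $A$ be a copy of $\gen{aC}$ over $C$ that meets $\M$ in $C$. For each small substructure $B\supseteq C$ of $\M$, glue $A$ and $B$ along the free amalgam by Lemma \ref{gluing}. This determines a complete type over $B$. Free amalgams and default labels commute with isomorphisms of $B$ over $C$, and with passing to smaller substructures that contain $C$. So these types have a common global extension, and it is $C$-invariant.
\end{proof}

\begin{definition}
Let $M\models T$, let $a,b$ be tuples, and put $A=\gen{aM}$ and $B=\gen{bM}$. We write $a\ind_Mb$ if $A\cap B=M$ and
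\[
H_z(A)\ominus H_z(M)\ \perp\ H_z(B)\ominus H_z(M)\qquad\text{for all }z\in M.
\]
\end{definition}

Let $\pi_z$ be the orthogonal projection onto $H_z(M)$. Since $A=\gen a\cup M$ and $B=\gen b\cup M$, we have $a\nind_Mb$ iff there are terms $\tau,\sigma$ such that one of the following holds:
\begin{enumerate}
\item[(D1)] $\tau(a)=\sigma(b)\notin M$;
\item[(D2)] $v_z(\tau(a))\cdot\bigl(v_z(\sigma(b))-\pi_zv_z(\sigma(b))\bigr)\neq0$ for some $z\in M$.
\end{enumerate}

\begin{lemma}\label{ex-sfc}
The relation $\ind$ has strong finite character.
\end{lemma}

\begin{proof}
In case (D1), the formula $\tau(x)=\sigma(b)$ works. In case (D2), let $3\varepsilon$ be the absolute value of the inner product. Choose a finite linear combination $w$ of vectors $v_z(c)$, with $c\in M$, at distance less than $\varepsilon$ from $\pi_zv_z(\sigma(b))$. The quantity
\[
G(a')=v_z(\tau(a'))\cdot\bigl(v_z(\sigma(b))-w\bigr)
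\]
is a continuous function of $\tp(a'/Mb)$, and $|G(a)|>2\varepsilon$. So some formula in $\tp(a/Mb)$ implies $|G(x)|>\varepsilon$. Since $v_z(\tau(a'))$ is a unit vector, every realisation $a'$ of this formula satisfies (D2).
\end{proof}

\begin{lemma}\label{ex-it}
The relation $\ind$ satisfies the independence theorem.
\end{lemma}

\begin{proof}
Suppose that $a\equiv_Ma'$, $a\ind_Mb$, $a'\ind_Md$ and $b\ind_Md$. Put $B=\gen{bM}$ and $D=\gen{dM}$. Let $A$ be a copy of $\gen{aM}\cong\gen{a'M}$ over $M$ that meets $B\cup D$ in $M$. Give $A\cup B$ the structure of $\gen{abM}$, give $A\cup D$ the structure of $\gen{a'dM}$, and give $B\cup D$ its structure in $\M$. These agree on their intersections. We extend their real structures to a member of $\mathcal H(A\cup B\cup D)$, one value of $z$ at a time.

If $z\in M$, take the orthogonal sum of $H_z(M)$ and its three orthogonal complements in $H_z(A)$, $H_z(B)$ and $H_z(D)$. The three independence assumptions say that this gives the prescribed inner products on each of the three unions.

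If $z\in A\setminus M$, then $z\notin B\cup D$, so inner products are prescribed only on $A\cup B$ and on $A\cup D$. These agree on $A$. Take the orthogonal sum of $H_z(A)$ and its orthogonal complements in $H_z(A\cup B)$ and $H_z(A\cup D)$. The cases $z\in B\setminus M$ and $z\in D\setminus M$ are the same.

Now apply Lemma \ref{gluing} and embed the result in $\M$ over $B\cup D$. The image $a''$ of the copy of $a$ satisfies $a''\equiv_{Mb}a$ and $a''\equiv_{Md}a'$ by quantifier elimination. Our choice for $z\in M$ gives $a''\ind_Mbd$.
\end{proof}

\begin{proposition}\label{nsop1}
$T$ is $\NSOP_1$, and $\ind$ is Kim-independence.
\end{proposition}

\begin{proof}
Invariance, monotonicity, symmetry and $a\ind_MM$ are clear from the definition. By Lemmas \ref{ex-sfc} and \ref{ex-it} and Fact \ref{criterion}, $T$ is $\NSOP_1$ and $\ind$ implies $\kind$.

Conversely, suppose $a\nind_Mb$. Let $(b_i)_{i<\omega}$ be a Morley sequence over $M$ in the extension of $\tp(b/M)$ given by Lemma \ref{invariant}. It suffices to show that no $a'$ satisfies $a'b_i\equiv_Mab$ for all $i$. In case (D1), $\tau(a')$ would equal each $\sigma(b_i)$, and these elements are distinct. In case (D2), the vectors $v_z(\sigma(b_i))-\pi_zv_z(\sigma(b_i))$ are pairwise orthogonal and have norm at most $1$. The vector $v_z(\tau(a'))$ would have the same non-zero inner product with all of them, contrary to Bessel's inequality.
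\end{proof}

\begin{proposition}\label{tp2}
$T$ has $\TP_2$.
\end{proposition}

\begin{proof}
By Remark \ref{monster}(iii), there is a formula $\phi(x;z,y)$ that follows from $v_z(x)=v_z(y)$ and implies $v_z(x)\cdot v_z(y)>3/4$. Let $B=\{b_i:i<\omega\}\subseteq\M$ be the plain structure in which $(v_z(b_j))_{j<\omega}$ is orthonormal for each $z\in B$. Consider the array $(\phi(x;b_i,b_j))_{i,j<\omega}$. For fixed $i$ it is $2$-inconsistent, since $2\cdot(3/4)^2>1$.

Given $\eta\in\omega^\omega$, extend the real structure of $B$ by a point $a$. Put $v_{b_i}(a)=v_{b_i}(b_{\eta(i)})$ for all $i$, and let the vectors $v_a(x)$ be orthonormal. The plain structure on $B\cup\{a\}$ embeds in $\M$ over $B$, and the image of $a$ satisfies $\phi(x;b_i,b_{\eta(i)})$ for all $i$.
\end{proof}

\begin{theorem}\label{main}
There is a complete countable theory which is rosy and $\NSOP_1$ and has $\TP_2$, so is not simple. It has weak elimination of imaginaries and disintegrated algebraic closure, and every type over a set $C$ has a global $C$-invariant extension.
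\end{theorem}

\begin{proof}
Take $T_{\mathcal H}$. The first sentence follows from Theorems \ref{qe} and \ref{rosy} and Propositions \ref{nsop1} and \ref{tp2}. The second follows from Proposition \ref{wei}, Remark \ref{monster}(ii) and Lemma \ref{invariant}, applied to $\gen C=\dcl(C)$.
\end{proof}

\begin{remark}
The two canonical independence relations of $T$ can be separated explicitly. Let $z\in M\models T$. Let $a,b\notin M$ be distinct elements that point at nothing, with $v_z(a)=v_z(b)\perp H_z(M)$. Then $a$ and $b$ are \th-independent over $M$, but they are not Kim-independent. They have the same class under the type-definable equivalence relation $v_z(x)=v_z(y)$, whereas $\acl^\eq(Ma)\cap\acl^\eq(Mb)=M^\eq$.
\end{remark}

\section{Randomisations}\label{sec:random}

Let $T_0$ be a complete countable theory. Take one symbol $R_\phi$ for each formula $\phi(x_1,\dots,x_n)$ of $T_0$ with $n\geq1$. For a finite set $X$ of variables, a Borel probability measure $\mu$ on $S_X(T_0)$ defines a real structure on $X$ by $R_\phi(\bar x)=\mu(\phi(\bar x))$. Let $\mathcal R(X)$ be the set of these structures. The sets $\mathcal R(X)$ are the type spaces of the randomisation of $T_0$ \cite{BK}, although we do not use this. For countable $X$, too, the members of $\mathcal R(X)$ are the probability measures on $S_X(T_0)$.

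We use repeatedly the fact that finite measures lift along continuous surjections between compact metrisable spaces.

\begin{lemma}
$\mathcal R$ is a convex class.
\end{lemma}

\begin{proof}
Each $\mathcal R(X)$ is non-empty, compact and convex, and (K1) is given by substitution of variables. For (K2), two measures with the same marginal on $S_{X_1\cap X_2}(T_0)$ have a relatively independent joining on the fibre product of $S_{X_1}(T_0)$ and $S_{X_2}(T_0)$. The space $S_{X_1\cup X_2}(T_0)$ maps onto this fibre product, so the joining lifts.

For (K3), only finitely many formulas in the variables $X\cup\{y\}$ can contribute more than $\varepsilon$ to a distance. Let $\theta_1,\dots,\theta_s$ be the atoms of the Boolean algebra they generate. Let $\psi_1,\dots,\psi_l$ be the atoms of the algebra generated by the formulas $\exists y\,\theta_j$.

Let $\mu\in\mathcal R(X\cup\{y\})$ and $\nu\in\mathcal R(X)$. For each $i$, choose a probability vector $(c_{ij})_j$, supported on those $j$ with $\psi_i\vdash\exists y\,\theta_j$, such that $\mu(\psi_i\wedge\theta_j)=c_{ij}\mu(\psi_i)$. For each such $j$, lift the restriction of $\nu$ to $\psi_i$ to a measure $\nu_{ij}$ concentrated on $\psi_i\wedge\theta_j$. Then $\nu'=\sum c_{ij}\nu_{ij}$ extends $\nu$, and
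\[
\sum_j|\nu'(\theta_j)-\mu(\theta_j)|\leq\sum_i|\nu(\psi_i)-\mu(\psi_i)|.
\]
The right-hand side is at most $\varepsilon$ when $\|\nu-\mu|X\|$ is below a bound that does not depend on $\mu$ or $\nu$.
\end{proof}

We need the version for increasing sequences of the Aldous--Hoover representation theorem.

\begin{fact}[{Kallenberg, \cite[Theorem 7.15]{Kal}}]\label{kallenberg}
Let $(p_{ij})_{i<j<\omega}$ be a random array in a standard Borel space, whose law is unchanged on passing to any increasing subsequence of indices. Then there is a measurable function $F$ on $[0,1]^4$ such that the array has the same law as $(F(\alpha,\xi_i,\xi_j,\zeta_{ij}))_{i<j<\omega}$, where $\alpha$, the $\xi_i$ and the $\zeta_{ij}$ are independent and uniform on $[0,1]$.
\end{fact}

\begin{lemma}\label{cycle}
Suppose that $T_0$ is $\NSOP_n$, where $n\geq3$. Let $c,x_0,x_1,\dots$ be disjoint countable tuples of variables, with all $x_i$ of the same length. Let $\mu$ be a probability measure on the types of $T_0$ in these variables which is unchanged on passing to any increasing subsequence of $(x_i)_{i<\omega}$. Then there is a probability measure on the types in $c,x_0,\dots,x_{n-1}$ whose marginal on $(c,x_i,x_{i+1})$, for every $i\in\mathbb Z/n$, is the marginal of $\mu$ on $(c,x_0,x_1)$.
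\end{lemma}

\begin{proof}
Let $p_{ij}$ be the restriction of a $\mu$-random type to $(c,x_i,x_j)$, regarded as a type in fixed variables $(c,x,y)$. Let $F$ be given by Fact \ref{kallenberg}. For $i\in\mathbb Z/n$ put $q_i=F(\alpha,\xi_i,\xi_{i+1},\zeta_i)$, where $\alpha$, the $\xi_i$ and the $\zeta_i$ are independent and uniform. Each $q_i$ has the law of $p_{01}$. It suffices to show that $\bigcup_{i\in\mathbb Z/n}q_i(c,x_i,x_{i+1})$ is almost surely consistent, for then the joint law of the $q_i$ lifts to the required measure.

Suppose not. Since the language is countable, there are formulas $\phi_i$ such that $\bigwedge_{i\in\mathbb Z/n}\phi_i(c,x_i,x_{i+1})$ is inconsistent and, with positive probability, $\phi_i\in q_i$ for all $i$. Let $W_i(\alpha,s,t)$ be the measure of $\{\zeta:\phi_i\in F(\alpha,s,t,\zeta)\}$. Then
\[
\mathbb E\prod_{i\in\mathbb Z/n}W_i(\alpha,\xi_i,\xi_{i+1})>0.
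\]
Replace $\xi_0$ by $N$ independent copies, repeating for each copy the factors that contain $\xi_0$. Conditionally on the other variables, this raises the expectation of the product of those factors to the power $N$. So the total expectation stays positive. Doing the same for each $\xi_i$ in turn gives
\[
\mathbb E\prod_{i\in\mathbb Z/n}\ \prod_{k,l<N}W_i(\alpha,\xi_i^k,\xi_{i+1}^l)>0.
\]
All factors lie in $[0,1]$, so we may discard those with $k\geq l$. Write $x_i^k=x_{nk+i}$ for $0\leq i<n$. By Fact \ref{kallenberg}, the expectation that remains is the $\mu$-measure of
\[
\bigwedge_{k<l<N}\ \bigwedge_{i\in\mathbb Z/n}\phi_i(c,x_i^k,x_{i+1}^l),
\]
which is therefore consistent. Keep only the finitely many coordinates that occur in the $\phi_i$. As $N$ was arbitrary, the formula
\[
\Phi(c\bar x,c'\bar x')\ :=\ c=c'\wedge\bigwedge_{i\in\mathbb Z/n}\phi_i(c,x_i,x'_{i+1})
\]
has an infinite chain. By $\NSOP_n$ it has a cycle $(c\bar a^i)_{i\in\mathbb Z/n}$. Then $\phi_i(c,a_i^i,a_{i+1}^{i+1})$ holds for all $i\in\mathbb Z/n$, a contradiction.
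\end{proof}

\begin{theorem}\label{random}
For every complete countable theory $T_0$ there is a countable rosy theory $T$, with weak elimination of imaginaries, that has the following properties.
\begin{enumerate}[(i)]
\item For each formula $\phi(x,y)$ of $T_0$ and each $k\geq2$ there is a formula $\phi^*(x,y)$ of $T$ as follows. For every family $(b_i)_{i\in I}$ in a model of $T_0$ there is a family $(b_i^*)_{i\in I}$ in a model of $T$ such that, for all $J\subseteq I$,
\[
\{\phi(x,b_i):i\in J\}\text{ is consistent}\implies\{\phi^*(x,b^*_i):i\in J\}\text{ is consistent},
\]
and the converse holds when $|J|\leq k$.
\item For each $n\geq3$, $T$ is $\NSOP_n$ iff $T_0$ is $\NSOP_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=T_{\mathcal R}$. It is rosy and has weak elimination of imaginaries by \S\ref{sec:imag}.

(i) Let $\phi^*$ be a formula that follows from $R_\phi(x,y)=1$ and implies $R_\phi(x,y)>1-1/k$. Let $M_0\models T_0$ contain the $b_i$ and realise every consistent set $\{\phi(x,b_i):i\in J\}$. The Dirac measures at the types of tuples from $M_0$ define a member of $\mathcal R(M_0)$. Embed the corresponding plain structure in $\M$, and let $b_i^*$ be the image of $b_i$. The embedding takes solutions of $\phi$ to solutions of $\phi^*$, which gives the displayed implication.

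Conversely, suppose that $|J|\leq k$ and that $a$ satisfies $\phi^*(x,b_i^*)$ for all $i\in J$. The measure attached to $(a,(b_i^*)_{i\in J})$ gives positive mass to $\bigwedge_{i\in J}\phi(x,y_i)$, and it is concentrated on types that extend $\tp((b_i)_{i\in J})$. So $\{\phi(x,b_i):i\in J\}$ is consistent.

(ii) Suppose that $\phi$ witnesses $\SOP_n$ in $T_0$, and define $\phi^*$ as above with $k=n$. It has an infinite chain. An $n$-cycle of $\phi^*$ would give positive measure to the formula describing an $n$-cycle of $\phi$. So $\phi^*$ witnesses $\SOP_n$ in $T$.

Now suppose that $T_0$ is $\NSOP_n$, and let $(a_i)_{i<\omega}$ be an indiscernible sequence of finite tuples in $\M$. It suffices to find an $n$-cycle of $\tp(a_0a_1)$. Put $A_i=\gen{a_i}$. If $\tau(a_i)=\tau'(a_j)$ for some terms $\tau,\tau'$ and some $i<j$, then both terms are constant along the sequence, by indiscernibility. Hence any two of the $A_i$ meet in the same substructure $C$, and terms give isomorphisms between the $A_i$ over $C$.

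The real structure on $\bigcup_iA_i$ is a measure as in Lemma \ref{cycle}, with $c$ corresponding to $C$ and $x_i$ to $A_i\setminus C$. The lemma gives $u\in\mathcal R(A_0\cup\dots\cup A_{n-1})$ whose restriction to $A_i\cup A_{i+1}$ is a copy of $r|(A_0\cup A_1)$, for every $i\in\mathbb Z/n$. Put the corresponding copy of the admissible structure $\gen{a_0a_1}$ on each $A_i\cup A_{i+1}$. Since $n\geq3$, two of these sets meet in $C$ or in a single $A_j$, where the structures agree. Gluing along $u$ and embedding in $\M$ produces the cycle.
\end{proof}

\begin{corollary}
If $T_0$ is $\NSOP_1$ and has $\TP_2$, then $T_{\mathcal R}$ is rosy and $\NSOP_1$ and has $\TP_2$.
\end{corollary}

\begin{proof}
A first-order theory is $\NSOP_1$ iff it is $\NSOP_3$: Mutchnik \cite{Mut} proved that $\SOP_1$ and $\SOP_2$ are equivalent, and Chernikov \cite{Che} that $\SOP_2$ and $\SOP_3$ are. Apply Theorem \ref{random} with $k=2$ and $n=3$.
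\end{proof}

These two equivalences are not used in the proof of Theorem \ref{main}.

\section{Strong finite character}\label{sec:sfc}

Let $\ind$ be an Adler independence relation in an arbitrary complete theory. By Fact \ref{adler}(i), its properties hold on both sides. In particular, $a\ind_CBb$ implies $a\ind_{CB}b$, while $B\ind_Cb$ and $a\ind_{CB}b$ together imply $aB\ind_Cb$. The next lemma is a case of Adler's comparison of $\ind$ with non-dividing \cite[\S5]{Adl1}, and we include the argument.

\begin{lemma}\label{inv-implies}
If $\tp(a/Db)$ has a global $D$-invariant extension $q$, then $a\ind_Db$.
\end{lemma}

\begin{proof}
Let $\kappa\geq\kappa(a)$ be infinite and regular. By full existence, choose $(b_i)_{i<\kappa}$ with $b_i\equiv_Db$ and $b_i\ind_Db_{<i}$. Let $a^*\models q|Db_{<\kappa}$, so that $a^*b_i\equiv_Dab$ for all $i$. Local character and base monotonicity give $i<\kappa$ with $a^*\ind_{Db_{<i}}b_i$. Since $b_{<i}\ind_Db_i$, transitivity gives $a^*\ind_Db_i$. Hence $a\ind_Db$ by invariance.
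\end{proof}

\begin{theorem}\label{sfc}
Every Adler independence relation has strong finite character.
\end{theorem}

\begin{proof}
Suppose $A\nind_CB$. By finite character and symmetry, there are finite tuples $a$ from $A$ and $b$ from $B$ with $a\nind_Cb$. List $\tp(a/Cb)$ as $(\phi_i)_{i<\lambda}$. Suppose towards a contradiction that each $\phi_i$ has a realisation that is independent from $b$ over $C$.

By extension, we can choose recursively $a_i\models\phi_i$ with $a_i\ind_Cba_{<i}$. Then $a_i\ind_{Ca_{<i}}b$. Induction on $i\leq\lambda$ shows that $a_{<i}\ind_Cb$, using transitivity at successors and finite character at limits. Put $D=Ca_{<\lambda}$, so that $D\ind_Cb$.

The type $\tp(a/Cb)$ is finitely satisfiable in $D$. It therefore has a global extension $q$ that is finitely satisfiable in $D$, and hence $D$-invariant. Let $a'\models q|Db$. By Lemma \ref{inv-implies}, $a'\ind_Db$, and so $a'\ind_Cb$ by transitivity. But $a'\equiv_{Cb}a$, which contradicts $a\nind_Cb$.
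\end{proof}

It is shown in \cite[\S7]{MG2} that an Adler independence relation $\ind$ with strong finite character agrees over models with $\ind$-Conant-independence. This is the relation obtained by defining forking from those formulas that are inconsistent along every $\ind$-Morley sequence. The additional hypothesis can now be dropped.

\begin{corollary}
Every Adler independence relation $\ind$ agrees over models with $\ind$-Conant-independence.
\end{corollary}

\end{document}
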